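\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}

\newcommand{\rest}{{\restriction}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\suc}{{\rm succ}}
\newcommand{\mrot}{{\rm root}}
\newcommand{\prof}{{\rm prof}}
\newcommand{\st}{{\bf st}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
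\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\vare}{\varepsilon}
\newcommand{\forces}{\Vdash}
\newcommand{\qE}{{\mathbb Q}^{1,\bar E}_E}
\newcommand{\qone}{{\mathbb Q}^1_{\omega_1}}
\newcommand{\qtwo}{{\mathbb Q}^2_{\omega_1}}

\begin{document}

\title[Sequential purity and club splitting]{Sequential purity and trees that split on a club along every branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the iteration theorem of Ros{\l}anowski and Shelah for purely sequentially$^+$ proper forcing notions in two ways. The closure assumption expressed by the plus is unnecessary. For $\lambda=\omega_1$ the tree forcings $\qE$, with arbitrary normal filters $E$, may be used at every stage at which $\diamondsuit^*$ holds. The last restriction cannot be dropped, even for the club filter: under CH, an iteration of $\qone$ and purely sequentially$^+$ proper forcings collapses $\omega_2$ in $\omega$ steps.
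\end{abstract}

\maketitle

\section{Introduction}
Let $\lambda=\lambda^{<\lambda}$ be uncountable. A forcing notion is {\em $\lambda$--proper\/} if, for every suitable $({<}\lambda)$--closed model $N$ of size $\lambda$, each condition in $N$ has an $N$--generic extension. Such forcings preserve $\lambda^+$. Their $\lambda$--support iterations need not do so, even when the iterands are $({<}\lambda)$--complete and $\lambda^+$--cc; see Shelah \cite[Appendix, 3.6]{Sh:f} and Ros{\l}anowski \cite{Ro18}.

Sufficient conditions for the limit to be $\lambda$--proper have been found by Kanamori \cite{Ka80}, Eisworth \cite{Ei03}, and Ros{\l}anowski and Shelah \cite{RS655,RS888,RS942,RS}, among others. Mildenberger and Shelah \cite{MS} removed the diamond assumption for the Sacks, Silver, Miller and Laver forcings. We start from the following general result, which is applied, for example, in \cite{Ro26}.

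\begin{theorem}[{\cite[Theorem 4.1]{RS}}]\label{old}
The limit of a $\lambda$--support iteration of forcing notions purely sequentially$^+$ proper over $(D,\cS)$--semi diamonds is purely sequentially proper over them. If the iterands are also $({<}\lambda)$--complete, the limit is purely sequentially$^+$ proper.
\end{theorem}

The first assertion assumes more than it returns. Moreover, the theorem is not known to apply to $\bbQ^1_\lambda$, the forcing with trees that split on a club of levels along each branch; see \cite[Remark 2.19(5)]{RS}. Its relatives $\qE$ are treated in \cite{RS888} and \cite[Proposition 3.9(g)]{RS} under restrictions on $E$, such as $\lambda\setminus\cS\in E$, which excludes the club filter. We address both points.

\begin{theorem}\label{main}
\begin{enumerate}
\item Pure sequential properness over $(D,\cS)$--semi diamonds is preserved by $\lambda$--support iterations.
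\item Let $\lambda=\omega_1$ and assume there is a $(D,\cS)$--diamond. Consider an $\omega_1$--support iteration in which each iterand either is purely sequentially proper over $(D,\cS)$--semi diamonds, or is of the form $\qE$ and is used at a stage where $\diamondsuit^*(\cS)$ holds. Then the limit is $\omega_1$--proper. Here $\bar E$ and $E$ may be given by arbitrary names.
\item Assume CH. There is a full support iteration of length $\omega$ which collapses $\omega_2$, and in which each iterand either is $\qone$ or is $\sigma$--complete and uniformly purely sequentially$^+$ proper over $(D,\cS)$--semi diamonds for all $(D,\cS)$.
\end{enumerate}
\end{theorem}

We make explicit a definability requirement on purities, without which the definition in \cite{RS} could be met vacuously; see Remark \ref{reading}.

By (2), under $\diamondsuit^*$ all iterations of the forcings $\qE$ of length at most $\omega_2$ are $\omega_1$--proper. Any length is allowed if each of them is immediately preceded by $\qtwo$ (Corollary \ref{cor}). The most desirable extension of Theorem \ref{old} would simply admit $\bbQ^1_\lambda$ as an iterand, and (3) refutes it. We do not know whether (2) and (3) have analogues for $\lambda>\omega_1$, or whether an iteration of $\qone$ alone can collapse $\omega_2$.

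\medskip
\noindent{\bf Notation and Terminology.}\quad As in \cite{RS}, $p\leq q$ means that $q$ is stronger, and $\emptyset$ is the weakest condition.
\begin{enumerate}
\item $\theta\ll\chi$ are large regular cardinals. A {\em $\lambda$--model\/} is an $N\prec\cH(\chi)$ with $|N|=\lambda$ and ${}^{<\lambda}N\subseteq N$ which contains the fixed parameters of the discussion, including $\theta$.
\item A filter $G$ is {\em $M$--generic\/} if it meets $\cI\cap M$ for every dense $\cI\in M$. A condition is $M$--generic if it forces this.
\item Normal filters are proper and contain the clubs. ``Almost all'' means all but nonstationarily many.
\item For a normal filter $D$ and $S\subseteq\lambda$, a {\em $(D,S)$--diamond\/} is a sequence of $f_\delta\in{}^\delta\delta$ ($\delta\in S$) such that $\{\delta\in S:f_\delta=x\rest\delta\}\in D^+$ for all $x\in{}^\lambda\lambda$.
\item For $S\subseteq\omega_1$, $\diamondsuit^*(S)$ says that there are countable sets $\cA_\delta$ such that each $x\in{}^{\omega_1}\omega_1$ satisfies $x\rest\delta\in\cA_\delta$ for almost all $\delta\in S$.
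\end{enumerate}

\section{Preliminaries}

\subsection{Iterations of strategically complete forcing notions}
In the completeness game two players, Incomplete and Complete, build an increasing $\lambda$--sequence of conditions. At each stage Incomplete moves first and Complete answers. The forcing is {\em strategically complete\/} if Complete has a strategy which keeps the play going for $\lambda$ stages. We take the strategy to answer $\emptyset$ for as long as Incomplete plays $\emptyset$.

Let $\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\zeta^*\rangle$ be a $\lambda$--support iteration of such forcings, with limit $\bbP=\bbP_{\zeta^*}$. We write $G_\xi$ for a $\bbP_\xi$--generic filter and often identify names with their values. Fix names $\st^0_\xi$ for winning strategies. Used coordinatewise, they give a winning strategy $\st_\beta$ for each $\bbP_\beta$. If $\langle c_k\rangle_k$ are Complete's moves in a play of length $<\lambda$ by $\st_\beta$, and all $c_k\rest\xi$ lie in $G_\xi$, then $\langle c_k(\xi)\rangle_k$ has an upper bound in $\bV[G_\xi]$.

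\begin{observation}\label{basic}
Let $N$ be a $\lambda$--model.
\begin{enumerate}
\item $N[G_\xi]$ is a $\lambda$--model in $\bV[G_\xi]$, whether or not $G_\xi$ is $N$--generic. If $e:\lambda\to N\cap\cH(\theta)$ is onto, then so is $e_\xi:\lambda\to N[G_\xi]\cap\cH(\theta)^{\bV[G_\xi]}$. Here $e_\xi(i)=e(i)[G_\xi]$ if $e(i)$ is a $\bbP_\xi$--name, and $e_\xi(i)=\emptyset$ otherwise.
\item If $\beta$ is a limit, $p\in\bbP_\beta$ and $p\rest\xi\in G_\beta$ for all $\xi<\beta$, then $p\in G_\beta$.
\item In any forcing notion from $N$, suppose $t$ is $N$--generic, $Y\in N$, and every extension of $t$ is compatible with a member of $Y$. Then $t$ is compatible with a member of $Y\cap N$. In particular, if $t$ bounds fewer than $\lambda$ conditions from $N$, these have a bound in $N$ compatible with $t$.
\item A normal filter $D$ generates a normal filter in $\bV[G_\xi]$, again called $D$. It consists of the supersets of diagonal intersections of old members of $D$. Every $(D,S)$--diamond remains one.
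\end{enumerate}
\end{observation}

\begin{proof}
For (1), short sequences of names from $N$ lie in $\bV$, hence in $N$. For (2), a condition forcing the hypothesis has a common extension with $p$, built coordinate by coordinate. For (3), use the dense set of conditions which are above a member of $Y$ or incompatible with all of them. Part (4) is \cite[Observation 3.3]{RS}, applied also to the restriction of $D$ to $S$.
\end{proof}

Both iteration theorems use the following form of the familiar fusion on coordinates that have not yet been frozen.

\begin{lemma}\label{fusion}
Let $N$ be a $\lambda$--model and $p\in N\cap\bbP$. Let $\Upsilon:N\cap\zeta^*\to\lambda$ be such that each $w_j=\{\xi:\Upsilon(\xi)<j\}$ has size $<\lambda$. One can recursively choose an increasing sequence $\langle p_j:j<\lambda\rangle$ in $N\cap\bbP$ above $p$ as follows. Before a step $j>0$ one may be handed a condition $q^*_j\in N$ above all earlier $p_k$, and in the end:
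\begin{enumerate}
\item[(a)] $p^*(\xi)=p_{\Upsilon(\xi)}(\xi)$, for $\xi\in N\cap\zeta^*$, defines a bound $p^*$ of the sequence;
\item[(b)] if $q^*_j$ was handed in, $\xi\notin w_j$, $t\geq p^*$ and $t\rest\xi\geq q^*_j\rest\xi$, then $t\rest(\xi+1)\geq q^*_j\rest(\xi+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in w_j$ put $p_j(\xi)=p_{\Upsilon(\xi)}(\xi)$. For $\xi\notin w_j$ let $p_j(\xi)$ name the $j$th answer of $\st^0_\xi$ in the following play. Incomplete starts with $p(\xi)$. At stage $j>0$ he plays $q^*_j(\xi)$ if it is given and legal. Otherwise he plays any legal move, the trivial one if possible. Each step uses fewer than $\lambda$ parameters from $N$, so it can be performed in $N$. Clause (a) is clear. For (b), note that $q^*_j\rest\xi$ forces $q^*_j(\xi)$ to be legal, and hence forces $q^*_j(\xi)\leq p_j(\xi)$.
\end{proof}

\subsection{The forcings}
A {\em complete tree\/} is a tree $T\subseteq{}^{<\lambda}\lambda$ without terminal nodes which is closed under unions of chains of length $<\lambda$. A node $t$ {\em splits\/} if $\suc_T(t)=\{a:t^\frown\langle a\rangle\in T\}$ has at least two elements. The shortest splitting node is $\mrot(T)$, and $(T)_t$ is the set of nodes comparable with $t$.

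\begin{definition}[{\cite[Definition 2.18]{RS}}]
Let $E$ be a normal filter on $\lambda$. Let $\bar E=\langle E_t:t\in{}^{<\lambda}\lambda\rangle$ consist of $({<}\lambda)$--complete filters on $\lambda$, possibly principal but containing no singletons. The forcing $\qE$, ordered by reverse inclusion, consists of the complete trees $T$ such that
\begin{enumerate}
\item[(a)] $\suc_T(t)\in E_t$ for every splitting node $t$, and
\item[(b)] $\{\delta:x\rest\delta\mbox{ splits in }T\}\in E$ for every $\lambda$--branch $x$ of $T$.
\end{enumerate}
If $E$ and all $E_t$ are the club filter, we write $\bbQ^1_\lambda$. The forcing $\bbQ^2_\lambda$ consists of those $T\in\bbQ^1_\lambda$ in which unions of short chains of splitting nodes split.
\end{definition}

In these forcings an increasing sequence of length $<\lambda$ has its intersection as least upper bound. We also use {\em tree fusion\/} \cite[Lemma 2.24]{RS}. Suppose $\langle T^\delta:\delta<\lambda\rangle$ is an increasing sequence of conditions, with intersections taken at limits, and $T^\delta,T^{\delta+1}$ have the same nodes and the same splitting nodes of length $\delta$. Then $\bigcap_\delta T^\delta$ is a condition.

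\section{Sequential purity and guided forcing notions}

\begin{context}
$D$ is a normal filter on $\lambda$. The set $\cS\in D^+$ contains all successor ordinals, omits $0$, and has unbounded complement. We let $\cR$ be the closure of $\lambda\setminus\cS$, and $\cS[\gamma]=\cS\setminus\{\delta\leq\gamma:\delta\mbox{ is a limit}\}$.
\end{context}

\begin{definition}[{\cite[Definitions 3.4, 3.5]{RS}}]
Let $\bbQ$ be strategically complete.
\begin{enumerate}
\item A {\em purity\/} is a relation $R$ such that $\bar p\,R\,q$ implies that $\bar p$ is an increasing sequence of limit length $<\lambda$ and $q$ bounds it. We then call $q$ a {\em pure bound\/} of $\bar p$. It is a {\em purity$^+$\/} if every increasing sequence of pure bounds of $\bar p$ of length $<|\lh(\bar p)|^+$ lies below a pure bound of $\bar p$.
\end{enumerate}
Fix a purity $R$, a $\lambda$--model $N$, a map $h:\lambda\to N$ whose range includes $\bbQ\cap N$, and a list $\langle\cI_\alpha:\alpha<\lambda\rangle$ of the open dense sets in $N$.
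\begin{enumerate}
\item[(2)] A sequence $\bar f$ of functions $f_\delta\in{}^\delta\delta$ ($\delta\in\cS$) is a {\em semi diamond\/} if $\{\delta\in\cS:h\circ f_\delta=\bar p\rest\delta\}\in D^+$ for each increasing $\lambda$--sequence $\bar p$ in $\bbQ\cap N$.
\item[(3)] A {\em candidate\/} is a sequence $\bar q$ of conditions $q_\delta\in N$, for limit $\delta\in\cS$, with three properties. If $h\circ f_\delta$ has a bound, then $q_\delta$ is one. If it has a pure bound, then $q_\delta$ is one. If it has a pure bound in $\bigcap_{\alpha<\delta}\cI_\alpha$, then $q_\delta$ is one.
\item[(4)] At stage $i<\lambda$ of the game $\Game_\gamma(r,\bar f,\bar q)$, a triple $(r^-_i,r_i,C_i)$ is chosen, by Generic if $i\in\cS[\gamma]$ and by Antigeneric otherwise. The rules are that $r^-_i\in\bbQ\cap N$, $r_i\geq r$, $C_i\in D$, both sequences of conditions increase, and $r^-_i\leq r_i$ unless $i\in\cS[\gamma]\cap\cR$. Generic wins if the play lasts $\lambda$ stages and
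\begin{enumerate}
\item[$(\circledast)$] whenever $\delta\in\cS[\gamma]\cap\bigcap_{i<\delta}C_i$ is a limit, and $h\circ f_\delta$ is increasing and agrees with $\langle r^-_i:i<\delta\rangle$ at successor indices, $r_\delta$ is a pure bound of $h\circ f_\delta$ and $r_\delta\geq q_\delta$.
\end{enumerate}
\end{enumerate}
\end{definition}

If Generic has a winning strategy in this game, then $r$ is $N$--generic \cite[Proposition 3.8(5)]{RS}.

\begin{definition}[{Compare \cite[Definition 3.6]{RS}}]\label{psp}
A strategically complete $\bbQ$ is {\em purely sequentially proper\/} (over $(D,\cS)$--semi diamonds) if there are a nonempty set $X$ and a function $\Phi$ with the following property. For every $\lambda$--model $N$ and every surjection $e:\lambda\to N\cap X$, the relation
\[\bar p\;R\;q\iff q\in\Phi\big(\bar p,e\rest\lh(\bar p)\big)\]
is a purity. Moreover, for all $\gamma<\lambda$, $p\in N\cap\bbQ$, and $h,\langle\cI_\alpha\rangle_\alpha,\bar f,\bar q$ as above, there is $r\geq p$ such that Generic has a winning strategy in $\Game_\gamma(r,\bar f,\bar q)$.

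We add the {\em plus\/} if these relations are purities$^+$, and the word {\em uniformly\/} if $\Phi$ ignores its second argument.
\end{definition}

\begin{remark}\label{reading}
In \cite{RS} a non-uniform purity may depend on $N$ in any way. Some restriction is needed for candidates to exist, as asserted in \cite[Proposition 3.8(2)]{RS}. Indeed, if $|\bbQ|>\lambda$, the purity ``$q$ is a bound and $q\notin N$'' has no candidates, and so it would be a vacuous witness.

In Definition \ref{psp} the pure bounds of a sequence in $N$ form a set in $N$, so candidates exist by elementarity. The uniform notion is unchanged, and all the examples in \cite[Proposition 3.9]{RS} are uniform. Composing $e$ with a retraction onto $X$, we may always take $X=\cH(\theta)$.
\end{remark}

For the rest of this section let $\lambda=\omega_1$. A play of the game in $\qE$ produces a branch, but the splitting levels on that branch may become known only when the play is over. So we leave the game and let the forcing choose, separately for each countable model, which generic filter is to be realized over it.

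For a countable $M\prec\cH(\theta)$ with transitive collapse $\pi:M\to K$, and for $a,b,c,d\in M$, let the {\em profile\/} $\prof(M,a,b,c,d)$ be $(K,\pi(a),\pi(b),\pi(c),\pi(d))$.

\begin{definition}\label{guided}
A strategically complete $\bbQ$ is {\em guided\/} (over $(D,\cS)$) if for every large $\theta$ there is a function $F$ as follows. To each $\gm\in\cH(\omega_1)$ and each countable sequence $a$ from $\cH(\theta)$ it assigns a pair $F(\gm,a)=(g,\Psi)$ with $g\in\cH(\omega_1)$ and $\Psi\subseteq\bbQ$. Suppose that
\begin{itemize}
\item $N$ is an $\omega_1$--model, $e:\omega_1\to N\cap\cH(\theta)$ is onto, and $p\in N\cap\bbQ$;
\item $S_1\subseteq\cS$ consists of limit ordinals, and there is a $(D,\cS\setminus S_1)$--diamond;
\item for $\delta\in S_1$ we have $\gm_\delta\in\cH(\omega_1)$, $(g_\delta,\Psi_\delta)=F(\gm_\delta,e\rest\delta)$, and $q_\delta\in(\Psi_\delta\cap N)\cup\{\emptyset\}$.
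\end{itemize}
Then there are $r\geq p$ and $y\in\cH(\theta)$ satisfying:
\begin{enumerate}
\item[$(\odot)$] Let $M\prec\cH(\theta)$ be countable, $\bbQ,D,e,y,s\in M$ and $s\geq r$. Assume that $\delta=M\cap\omega_1\in S_1\cap\bigcap(D\cap M)$ and $\prof(M,\bbQ,e,y,s)=\gm_\delta$. Then some $t\in\Psi_\delta$ is above $s$ and $q_\delta$, and forces that $G$ is $M$--generic and $\pi[G\cap M]=g_\delta$.
\end{enumerate}
\end{definition}

Note that $M\cap N=e[\delta]$ in $(\odot)$, because $e\in M$.

\begin{proposition}\label{pspguided}
Every purely sequentially proper forcing notion is guided.
\end{proposition}

\begin{proof}
Take $\Phi$ with $X=\cH(\theta)$. Let $\gm=(K,\bbQ^K,e^K,y^K,s^K)$ and $\delta=\lh(a)$. If possible, choose $f\in{}^\delta\delta$ and a sequence $\langle(r^-_i,r_i,C_i):i<\delta\rangle$ such that:
\begin{itemize}
\item all its proper initial segments belong to $y^K$, and $r_0=s^K$;
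\item the $r_i$ generate a $K$--generic filter $g$ on $\bbQ^K$;
\item $r^-_i=e^K(f(i))$ for all $i<\delta$.
\end{itemize}
Let $\Psi$ consist of the members of $\Phi(a\circ f,a)$ which lie in every open dense subset of $\bbQ$ listed by $a$. Put $F(\gm,a)=(g,\Psi)$. If no choice is possible, let $g$ and $\Psi$ be empty.

Given the data of Definition \ref{guided}, put $h=e$. Let $\cI_\alpha=e(\alpha)$ if this is open dense, and $\cI_\alpha=\bbQ$ otherwise. Let $\bar f$ be a diamond on $\cS\setminus S_1$, and for $\delta\in S_1$ let $f_\delta$ be the function chosen for $(\gm_\delta,e\rest\delta)$, if there is one. Then $\bar f$ is a semi diamond. The given $q_\delta\in\Psi_\delta$ meet the demands on a candidate, so they extend to a candidate $\bar q$. Take $r\geq p$ and a winning strategy in $\Game_0(r,\bar f,\bar q)$. Let $y$ be the set of partial plays following it.

Let $M,s,\delta$ be as in $(\odot)$. In $\omega$ steps we can build a play of length $\delta$ whose proper initial segments lie in $y\cap M$, in which Antigeneric starts with $s$ and enters every open dense set of $M$. So the choice defining $F(\gm_\delta,e\rest\delta)$ was possible. Pull the chosen sequence back by $\pi$. This gives a play of length $\delta$ by the winning strategy, with $\langle r^-_i:i<\delta\rangle=h\circ f_\delta$ and all $C_i\in D\cap M$. By $(\circledast)$, the next move $t=r_\delta$ of the strategy is as required.
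\end{proof}

\begin{proposition}\label{treeguided}
If $\diamondsuit^*(\cS)$ holds, then every $\qE$ is guided.
\end{proposition}

\begin{proof}
Let $\bbQ=\qE$ and let $\langle\cA_\delta\rangle_\delta$ witness $\diamondsuit^*(\cS)$. Suppose $\gm=(K,\bbQ^K,e^K,y^K,s^K)$ is the profile of some $(M,\bbQ,e,y,s)$ with $s\in\bbQ$ and $M\cap\omega_1=\lh(a)=\delta\in\cS$. Every condition has two extensions with incomparable roots. Hence the $K$--generic filters containing $s^K$ give continuum many generic branches $\nu\in{}^\delta\delta$. Choose such a filter $g$ with $\nu\notin\cA_\delta$, and put
\[\Psi=\{T\in\bbQ:\nu\subseteq\mrot(T),\mbox{ and }T\geq a(j)\mbox{ whenever }e^K(j)\in g\}.\]
In all other cases let $g$ and $\Psi$ be empty.

Given the data of Definition \ref{guided}, let $\nu_\delta$ be the branch chosen at $\delta$. Define $T^\delta\in N$ by starting with $T^0=p$ and taking intersections at limits. If $\delta\in S_1$, $q_\delta\in\Psi_\delta$ and $q_\delta\subseteq T^\delta$, put
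\[T^{\delta+1}=\{t\in T^\delta:\nu_\delta\subseteq t\Rightarrow t\in q_\delta\}.\]
Otherwise put $T^{\delta+1}=T^\delta$.

Step $\delta$ removes only nodes longer than $\delta$. So $r=\bigcap_\delta T^\delta$ is a complete tree with successor sets of the right kind. Let $x$ be a branch of $r$. By normality, for $E$--almost all limit $\delta$ the node $x\rest\delta$ splits in every $T^\vare$ with $\vare<\delta$, hence in $T^\delta$. It then splits in $r$ unless $x\rest\delta=\nu_\delta$, and this happens only on a nonstationary set. Thus $r\in\bbQ$. Put $y=\langle T^\vare:\vare<\omega_1\rangle$.

Let $M,s,\delta$ be as in $(\odot)$, and let $t$ be the intersection of the trees in $\pi^{-1}[g_\delta]$. Then $s\leq t\in\Psi_\delta$, and $t$ forces what is required. Each $T^\vare$ with $\vare<\delta$ lies in $M\cap N=e[\delta]$ and is weaker than $s$. So if $q_\delta\in\Psi_\delta$, then $q_\delta\subseteq T^\delta$, and therefore $t\subseteq(r)_{\nu_\delta}\subseteq q_\delta$.
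\end{proof}

\section{The iteration theorems}
From the proof of Theorem \ref{old} we borrow the purity on the limit, the delayed games on coordinates, and the auxiliary plays of the completeness game. The plus was used there to construct saturated conditions for an induction on initial segments of the iteration. We avoid that induction. The coordinate games are available without genericity by Observation \ref{basic}(1), and the semi diamond contains a true diamond at places where Generic has no obligations.

\begin{theorem}\label{itone}
The limit $\bbP$ of a $\lambda$--support iteration $\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\zeta^*\rangle$ of purely sequentially proper forcings is purely sequentially proper. If the iterands are $({<}\lambda)$--complete and have the plus, then $\bbP$ has the plus.
\end{theorem}

\begin{proof}
Suppose first that the maximal conditions are dense in $\bbP$. Call every bound pure. For a maximal $r\in N$, Generic wins by always playing $(r,r,\lambda)$. So we may assume that they are not dense. Then, by strategic completeness, every $\lambda$--model contains the terms of a strictly increasing sequence $\langle c_\alpha:\alpha<\lambda\rangle$.

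Let $E_0$ be the club of those $\delta>0$ which are limits of $\lambda\setminus\cS$ and are closed under $\alpha\mapsto\alpha\cdot\omega$. Fix names for witnesses $\Phi_\xi$ of the iterands, with $X=\cH(\theta)^{\bV[G_\xi]}$. Given $N$ and a surjection $e:\lambda\to N\cap\cH(\theta)$, let $R_\xi$ name the purity given by $\Phi_\xi$ and $e_\xi$. For $\xi\in N\cap\zeta^*$ put
\[\Upsilon(\xi)=\min\{i\in\lambda\setminus\cS:\xi\in e[i]\},\qquad w_j=\{\xi:\Upsilon(\xi)<j\}.\]
Call a bound $q$ of an increasing sequence $\bar p$ pure if $\delta=\lh(\bar p)\in E_0$ and
\[q\rest\xi\forces\langle p_{\Upsilon(\xi)+i}(\xi):i<\delta\rangle\;R_\xi\;q(\xi)\qquad\mbox{for all }\xi\in w_\delta.\]
This depends only on $\bar p$ and $e\rest\delta$. Under the additional hypothesis it is a purity$^+$: use the plus on $w_\delta$ and completeness elsewhere.

Fix $\gamma,p,h,\langle\cI_\alpha\rangle_\alpha,\bar f$ and $\bar q$. Strengthening $p$, assume $p\not\leq\emptyset$.

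\medskip\noindent{\em The condition $r$.}
Let $S^*$ be the set of limit $\delta\in\cS$ with $h(f_\delta(1))=\emptyset$. A function $x\in{}^\lambda2$ is coded by the increasing sequence which begins $\emptyset,\emptyset$ and has $c_{2\cdot\alpha+x(\alpha)}$ in place $2+\alpha$. Hence $\bar f$ yields a $(D,S^*)$--diamond. Splitting according to the first guessed bit, we get diamonds on disjoint sets $S_0,S_1\subseteq S^*$.

Fix a bijection $e^*:\lambda\to N$. Choose a club $E_1\subseteq E_0$ such that $h(\alpha)(\xi)\in e^*[\delta]$ whenever $\delta\in E_1$, $\alpha<\delta$, $h(\alpha)\in\bbP$ and $\xi\in w_\delta$. For certain $\delta\in\cS\cap E_1$ we define an array $\bar\tau^\delta=\langle\tau^\delta_{\xi,i}:\xi\in w_\delta,\ i<\delta\rangle$. Each $\tau^\delta_{\xi,i}$ is a name in $e^*[\delta]$ for a condition in $\dot\bbQ_\xi$.
\begin{enumerate}
\item[$(\boxtimes)_1$] If $\delta\notin S^*$ and $h\circ f_\delta$ is an increasing sequence in $\bbP$, let $\tau^\delta_{\xi,i}=h(f_\delta(\Upsilon(\xi)+i))(\xi)$.
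\item[$(\boxtimes)_2$] On $S_1$ read the arrays from the diamond. Do this so that every array $\langle\tau_{\xi,i}:\xi\in N\cap\zeta^*,\ i<\lambda\rangle$ of such names from $N$ restricts to $\bar\tau^\delta$ for a $D$--positive set of $\delta\in S_1$.
\end{enumerate}

Now run Lemma \ref{fusion}. If $\bar\tau^\delta$ is defined, call $q$ {\em good at $\delta$\/} when it is above all $p_j$ with $j<\delta$, belongs to $\bigcap_{\alpha<\delta}\cI_\alpha$, and
\[q\rest\xi\forces\langle\tau^\delta_{\xi,i}:i<\delta\rangle\;R_\xi\;q(\xi)\qquad\mbox{for all }\xi\in w_\delta.\]
The set of conditions good at $\delta$ belongs to $N$. In case $(\boxtimes)_1$ hand in $q^*_\delta=q_\delta$ if it is good. In case $(\boxtimes)_2$ hand in a good $q^*_\delta\in N$ if any good condition exists. We obtain $\langle p_j\rangle_j$ and $p^*$.

For $\xi\in N\cap\zeta^*$ work in $\bV[G_\xi]$ with the model $N[G_\xi]$. Let $h_\xi(\alpha)$ be the value of $e^*(\alpha)$ if this is a $\bbP_\xi$--name, and $\emptyset$ otherwise. The sets
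\[\cI^\xi_\alpha=\{q(\xi):q\in\cI_\alpha,\ q\rest\xi\in G_\xi\}\]
list the open dense subsets of $\bbQ_\xi$ in $N[G_\xi]$. (For a name $\dot J\in N$ of such a set, consider $\{q:q\rest\xi\forces q(\xi)\in\dot J\}$.)

Let $\bar f^\xi$ agree with our diamond on $S_0$, and let $h_\xi\circ f^\xi_\delta=\langle\tau^\delta_{\xi,i}:i<\delta\rangle$ whenever $\bar\tau^\delta$ is defined and $\xi\in w_\delta$. It is a semi diamond by Observation \ref{basic}(4). By goodness there is a candidate $\bar q^\xi$ such that
\begin{enumerate}
\item[$(\boxtimes)_3$] $q^\xi_\delta=q^*_\delta(\xi)$ whenever $q^*_\delta$ is defined, $\xi\in w_\delta$ and $q^*_\delta\rest\xi\in G_\xi$.
\end{enumerate}
Put $\gamma_\xi=\max(\gamma,\Upsilon(\xi)\cdot\omega)$. Choose $r(\xi)\geq p^*(\xi)$ and a winning strategy $\sigma_\xi$ in {\em the $\xi$th game\/} $\Game_{\gamma_\xi}(r(\xi),\bar f^\xi,\bar q^\xi)$. Taking names, we get a condition $r\geq p^*$ with domain $N\cap\zeta^*$.

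\medskip\noindent{\em Running the coordinate games.}
Let $A=\lambda\setminus\cS[\gamma]$. For each $a$ in the closure of $A$ we have a {\em round}. Put $a^+=\min(A\setminus(a+1))$ and $u_a=\{\xi:\Upsilon(\xi)\leq a\}$. The round produces conditions $t_a\leq s'_a\leq s_a$ above $r$ and all earlier $s_b$. For $\xi\in u_a$ and $a\leq\Upsilon(\xi)+i<a^+$ it also produces names $(x^\xi_i,y^\xi_i,C^\xi_i)$ for the $i$th move of the $\xi$th game. The condition $t_a\rest\xi$ will force that all these moves are legal and follow $\sigma_\xi$.
\begin{enumerate}
\item[$(\boxplus)_1$] If $a\in A$, take any $t_a$ above $r$ and the earlier $s_b$. For $\xi\in u_a$ and $\Upsilon(\xi)+i=a$, let Antigeneric make a move with $y^\xi_i\geq t_a(\xi)$.
\item[$(\boxplus)_2$] If $a\notin A$, continue the $\xi$th game by one move for each $\xi\in u_a$, and put $t_a(\xi)=y^\xi_i$, where $\Upsilon(\xi)+i=a$. For $\xi\notin u_a$ let $t_a(\xi)$ bound the earlier $s_b(\xi)$.
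\item[$(\boxplus)_3$] Continue the games through the round, with arbitrary legal moves of Antigeneric. Fix names $A^\xi_{i,\vare}$ for old members of $D$ whose diagonal intersection over $\vare$ is included in $C^\xi_i$. Choose $s'_a\geq t_a$ in $\bigcap_{\alpha<a^+}\cI_\alpha$ such that, for all moves made so far, $s'_a\rest\xi$ forces $s'_a(\xi)\geq y^\xi_i$, forces $x^\xi_i=\tau_{\xi,i}$ for some name $\tau_{\xi,i}\in N$ of a condition, and decides $A^\xi_{i,\vare}$ for $\vare<a^+$. Let $B_a\in D$ be the intersection of the decided sets with $E_1\setminus(\gamma+1)$.
\item[$(\boxplus)_4$] Put $s_a(\xi)=s'_a(\xi)$ for $\xi\in u_a$. For other $\xi$ let $s_a(\xi)$ be the answer of $\st^0_\xi$ in the play $\langle s'_b(\xi),s_b(\xi):b\leq a\rangle$.
\end{enumerate}

In $(\boxplus)_1$ it is indeed Antigeneric's turn. The ordinal $i$ is not a successor, and either $i\leq\gamma_\xi$ or $i=a\notin\cS$. He has a suitable move by Observation \ref{basic}(3), since $r(\xi)$ is $N[G_\xi]$--generic.

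If $a$ is a limit of $A$, a bound of the earlier $s_b$ is built by recursion on $\xi$. For $\xi\notin w_a$ use $(\boxplus)_4$. For $\xi\in w_a$ use the next move of the $\xi$th game, which is above all $s_b(\xi)$ by $(\boxplus)_1$. This also justifies $(\boxplus)_2$.

\begin{claim}\label{core}
Let $\delta\in\cS$ be a limit ordinal which lies in $B_a$ for every round $a<\delta$. Assume that $\bar\tau^\delta$ is defined. Assume also that for $\xi\in w_\delta$ the condition $t_\delta\rest\xi$ forces $\langle\tau^\delta_{\xi,i}\rangle_i$ to be increasing and to agree with $\langle x^\xi_i\rangle_i$ at successor indices. Then $t_\delta$ is good at $\delta$. If $q^*_\delta$ is defined, then $q^*_\delta\leq t_\delta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Since $\gamma<\delta\in E_1$, round $\delta$ falls under $(\boxplus)_2$. For $\xi\in w_\delta$ we have $\gamma_\xi<\delta=\Upsilon(\xi)+\delta$, and $t_\delta\rest\xi$ forces $\delta\in\bigcap_{i<\delta}C^\xi_i$. By $(\circledast)$ it forces that $t_\delta(\xi)$ is a pure bound of $\langle\tau^\delta_{\xi,i}\rangle_i$ above $q^\xi_\delta$. So $t_\delta$ is good. Now $q^*_\delta\rest\xi\leq t_\delta\rest\xi$ follows by induction on $\xi$, using $(\boxtimes)_3$ on $w_\delta$ and Lemma \ref{fusion}(b) elsewhere.
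\end{proof}

\begin{claim}\label{gen}
The condition $r$ is $N$--generic.
\end{claim}

\begin{proof}[Proof of the Claim]
Given $r'\geq r$ and $\alpha<\lambda$, run all rounds starting with $t_0=r'$. By $(\boxtimes)_2$ and normality, the resulting array $\langle\tau_{\xi,i}\rangle$ is guessed at some $\delta\in S_1$ above $\alpha$ which lies in all $B_a$ with $a<\delta$. By Claim \ref{core}, $t_\delta$ is good. Hence $q^*_\delta$ is defined and $q^*_\delta\leq t_\delta$. So $r'$ is compatible with $q^*_\delta\in\cI_\alpha\cap N$.
\end{proof}

\noindent{\em The strategy in $\Game_\gamma(r,\bar f,\bar q)$.}
Generic runs the rounds. She also keeps a play $\langle z'_a,z_a:a\in A\rangle$ by $\st_{\zeta^*}$ whose moves lie in $N$. At each of her stages $j$ in round $a$ she plays $C_j=B_a$. She plays $r_j=s_a$ if $j>a$, and $r_j=t_a$ if $j=a$. She will choose $r^-_j\leq s_a$ so that
\begin{enumerate}
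\item[$(\boxplus)_5$] $s_a\rest\xi\forces r^-_j(\xi)=x^\xi_i$ whenever $j=\Upsilon(\xi)+i$, and $r^-_j\geq z_a$ if $a\in A$.
\end{enumerate}
If stage $a$ is hers, then $a\in\cS[\gamma]\cap\cR$, so the rules do not require $r^-_a\leq r_a$. Antigeneric always has a legal move, by Claim \ref{gen} and Observation \ref{basic}(3).

{\sc Case 1:} $a\in A$. After Antigeneric's move, Generic uses Observation \ref{basic}(3) to find $z'_a,z_a\in N$ and $t_a\geq r_a,z_a$, with $z'_a\geq r^-_a,p_a$. In $(\boxplus)_1$ she uses the move $(z_a(\xi),t_a(\xi),\lambda)$, which is legal by the earlier instances of $(\boxplus)_5$. Put $v=z_a$ and $Y=\{z_a\}$.

{\sc Case 2:} $a\notin A$. Put $Y=\{r^-_k:k<a\}$. By Observation \ref{basic}(3) she can choose $s'_a$ above a bound $v\in N$ of $Y$. Pass to an equivalent $v\in N$ such that each $v(\xi)$ is forced to bound $\{q(\xi):q\in Y\}$ whenever this set is bounded. The conditions $z_b$ ($b\in A\cap a$) are cofinal in $Y$ and are played by $\st_{\zeta^*}$. Therefore every condition above all $q\rest\xi$ ($q\in Y$) forces that $v(\xi)$ is such a bound.

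In both cases, for her stages $j$ of the round, put $r^-_j(\xi)=v(\xi)$ if $\xi\notin u_a$. If $\xi\in u_a$ and $j=\Upsilon(\xi)+i$, let $r^-_j(\xi)$ name the following condition. It is $\tau_{\xi,i}$ if the $\tau_{\xi,i'}$ corresponding to her stages of this round form an increasing sequence above $\{q(\xi):q\in Y\}$. Otherwise it is $v(\xi)$.

The conditions $r^-_j$ lie in $N$. By induction on $\xi$, they increase and are above $Y$. Also $s_a\rest\xi$ forces the first alternative for $\xi\in u_a$. This gives $r^-_j\leq s_a$ and $(\boxplus)_5$.

Finally, let $\delta$ satisfy the hypothesis of $(\circledast)$. Since $r^-_1\geq p$, we have $\delta\notin S^*$, so $(\boxtimes)_1$ applies. The condition $t_\delta$ bounds $h\circ f_\delta$, and by $(\boxplus)_5$ Claim \ref{core} applies. Thus $r_\delta=t_\delta$ is a pure bound of $h\circ f_\delta$ in $\bigcap_{\alpha<\delta}\cI_\alpha$. As $\bar q$ is a candidate, so is $q_\delta$. Moreover $q_\delta\geq r^-_{a+1}\geq p_a$ for $a\in A\cap\delta$. Hence $q_\delta$ is good, and $q_\delta=q^*_\delta\leq r_\delta$.
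\end{proof}

By Propositions \ref{pspguided} and \ref{treeguided}, the next result implies Theorem \ref{main}(2). Its bookkeeping unwinds Shelah's proof that properness is preserved \cite[Chapter III]{Sh:f}. It is carried out on a guessed collapse of the model, before the model itself is known.

\begin{theorem}\label{ittwo}
Let $\lambda=\omega_1$ and assume there is a $(D,\cS)$--diamond. Then the limit $\bbP$ of an $\omega_1$--support iteration $\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\zeta^*\rangle$ of guided forcings is $\omega_1$--proper.
\end{theorem}

\begin{proof}
Adding trivial iterands, assume $\zeta^*$ is a limit. Let $\mathbf q$ denote the iteration together with the strategies $\st_\beta$, and fix names $F_\xi$ for witnesses of guidedness. Let $N$ be an $\omega_1$--model, $p\in N\cap\bbP$, and $e:\omega_1\to N\cap\cH(\theta)$ onto. Let $\Upsilon(\xi)$ be the least $i$ with $e(i)=\xi$, so that $w_\delta=e[\delta]\cap\zeta^*$.

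Split the diamond into diamonds on disjoint sets $S_0,S_1$ of limit ordinals. Use the second to guess structures with universe $\omega_1$, and collapse the guesses. By normality we get $\langle\gm_\delta:\delta\in S_1\rangle$ such that:
\begin{enumerate}
\item[$(*)$] For all $x,y,s\in\cH(\theta)$ there is a countable $M\prec\cH(\theta)$ containing $\mathbf q,D,e,x,y,s$, with $\delta=M\cap\omega_1\in S_1\cap\bigcap(D\cap M)$ and $\prof(M,\mathbf q,e,y,s)=\gm_\delta$.
\end{enumerate}

\noindent{\em The plan at $\delta$.}
Let $\delta\in S_1$ and $\gm_\delta=(K,\mathbf q^K,e^K,y^K,s^K)$. For $x=e(i)$ with $i<\delta$ write $x^K=e^K(i)$. Put $Z=w_\delta\cup\{\zeta^*\}$. We define $\bbP_\xi$--names $\gm^\xi_\delta$ for $\xi\in w_\delta$. If some instruction below cannot be followed, we stop and let the remaining $\gm^\xi_\delta$ be empty. In the situation of $(*)$ we have $Z=M\cap N\cap(\zeta^*+1)$, which contains $0$ and is closed under successors and immediate predecessors.

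Enumerate $Z$ as $\{z_k:k<\omega\}$. List as $\langle(\beta_n,I_n):1\leq n<\omega\rangle$, each infinitely often, the pairs in which $\beta_n\in Z$ is a limit and $I_n\in K$ is open dense in $\bbP_{\beta_n}^K$. Put $\xi_0=0$ and $\beta_0=\zeta^*$. For $n\geq1$ choose $\xi_n\in Z\cap\beta_n$ greater than each of the ordinals $\xi_m,\beta_m,z_m$ ($m<n$) which is below $\beta_n$. Let $J_n=[\xi_n,\beta_n)$. Then:
\begin{itemize}
\item If $m<n$, then $J_n$ is included in $J_m$ or disjoint from it. For $n\geq 1$ let $m(n)$ be the largest $m<n$ with $J_n\subseteq J_m$.
\item Each $\xi\in w_\delta$ lies in only finitely many $J_n$. Let $n(\xi)$ be the largest such $n$.
\item If $\xi\in\zeta^*\setminus Z$, then $\beta=\min(Z\setminus\xi)$ is a limit. The point $\xi$ lies in all $J_n$ with $\beta_n=\beta$ and in only finitely many others.
\end{itemize}

Put $c_0=s^K$. By recursion on $\xi\in Z$ we define, in $\bV[G_\xi]$, a filter $g_\xi$ on $\bbP_\xi^K$ and the following objects. The filter $g_0$ is trivial.
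\begin{enumerate}
\item[$(\otimes)_1$] If $\xi$ is a limit, $g_\xi$ is generated by the $c_n$ with $n\geq1$ and $\beta_n=\xi$.
\item[$(\otimes)_2$] If $\xi=\xi_n$ with $n\geq1$, choose $c'_n\in I_n$ above $c_{m(n)}\rest\beta_n^K$. Let $c_n$ be the answer of $\st_{\beta_n}^K$ to $c'_n$ in the play formed by the earlier pairs $(c'_m,c_m)$ with $m\geq1$ and $\beta_m=\beta_n$. Make the choice so that $c_n\rest\xi^K\in g_\xi$.
\item[$(\otimes)_3$] If $\xi\in w_\delta$, put
\[\gm^\xi_\delta=\big(K[g_\xi],\ \dot\bbQ_\xi^K[g_\xi],\ e^K_\xi[g_\xi],\ y^K(\xi^K)[g_\xi],\ c_{n(\xi)}(\xi^K)[g_\xi]\big).\]
Here the name $e^K_\xi$ is computed in $K$ from $e^K$ as in Observation \ref{basic}(1). Let $(g,\Psi^\xi_\delta)=F_\xi(\gm^\xi_\delta,e_\xi\rest\delta)$ and $g_{\xi+1}=g_\xi*g$.
\end{enumerate}
If $m<n$ and $J_n\subseteq J_m$, then $c'_n\geq c_m\rest\beta_n^K$, so the play in $(\otimes)_2$ is legal. The choice there is possible whenever $g_\xi$ is $K$--generic and contains $c_{m(n)}\rest\xi^K$. Indeed, the restrictions of the possible answers form a set in $K$ which is dense above that condition. The plan uses only countably many parameters from $N$, so we carry it out in $N$.

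\medskip\noindent{\em The condition $r$.}
Run Lemma \ref{fusion}. Call $q$ {\em good at\/} $\delta\in S_1$ if
\begin{itemize}
\item $q\geq p_j$ for all $j<\delta$;
\item $q\in\cI$ for every open dense $\cI\subseteq\bbP$ in $e[\delta]$ with $s^K\in\cI^K$;
\item $q\rest\xi\forces q(\xi)\in\Psi^\xi_\delta$ for all $\xi\in w_\delta$.
\end{itemize}
If a good condition exists, then one exists in $N$, and we hand it in as $q^*_\delta$.

For $\xi\in N\cap\zeta^*$ work in $\bV[G_\xi]$. Put $q^\xi_\delta=q^*_\delta(\xi)$ if $q^*_\delta$ is defined, $\xi\in w_\delta$ and $q^*_\delta\rest\xi\in G_\xi$. Otherwise put $q^\xi_\delta=\emptyset$. Let $\gm^\xi_\delta$ be empty for $\xi\notin w_\delta$. The diamond on $S_0$ survives, so Definition \ref{guided} applies to $N[G_\xi]$, $e_\xi$, $p^*(\xi)$ and $\langle\gm^\xi_\delta,q^\xi_\delta:\delta\in S_1\rangle$. Let $r(\xi)$ and $y(\xi)$ be names in $\cH(\theta)$ for the objects it provides. This defines $r\geq p^*$ and $y\in\cH(\theta)$.

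\medskip\noindent{\em Genericity of $r$.}
Let $\cI\in N$ be open dense and let $s\in\cI$ be above $r$. It suffices to show that $s$ is compatible with a member of $\cI\cap N$. Take $M,\delta$ from $(*)$ with $x=\cI$. Let $\pi$ be the collapse of $M$, and let $d_n$ name $\pi^{-1}(c_n)$. Thus $d_0=s$.

By recursion on $\xi\leq\zeta^*$ we build $t\rest\xi\geq s\rest\xi$ which forces:
\begin{enumerate}
\item[(i)] if $n=0$ or $\xi_n<\xi$, then $c_n$ is defined and $d_n\rest\xi\in G_\xi$;
\item[(ii)] if $\xi\in Z$, then $G_\xi$ is $M$--generic and $\pi[G_\xi\cap M]=g_\xi$.
\end{enumerate}

At a limit $\xi$, clause (i) follows from Observation \ref{basic}(2). If moreover $\xi\in Z$, the $d_n$ with $n\geq 1$ and $\beta_n=\xi$ form an increasing sequence in $G_\xi\cap M$ which meets every open dense subset of $\bbP_\xi$ in $M$. This gives (ii).

Suppose $\xi\in w_\delta$, and work in $\bV[G_\xi]$ with $t\rest\xi\in G_\xi$. By (i) and (ii), step $(\otimes)_2$ succeeds if it is called for, and then $d_n\rest\xi\in G_\xi$ for the new $n$ as well. So $d_{n(\xi)}(\xi)$ is above every $d_m(\xi)$ with $\xi\in J_m$. In particular it is above $s(\xi)\geq r(\xi)$.

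By (ii), $M[G_\xi]$ has the same ordinals and the same old members of $D$ as $M$. Hence $\delta$ belongs to every member of $D^{\bV[G_\xi]}\cap M[G_\xi]$. Also
\[\prof\big(M[G_\xi],\bbQ_\xi,e_\xi,y(\xi),d_{n(\xi)}(\xi)\big)=\gm^\xi_\delta.\]
Let $t(\xi)\in\Psi^\xi_\delta$ be given by $(\odot)$. Then $t(\xi)\geq q^\xi_\delta$, and (i) and (ii) hold at $\xi+1$.

Suppose $\xi\notin Z$. By (i), the conditions $d_n(\xi)$ with $\xi\in J_n$ form an increasing $\omega$--sequence. All but finitely many of these $d_n$ are Complete's moves in one play by $\st_\beta$, where $\beta=\min(Z\setminus\xi)$. So the sequence has a bound $t(\xi)$, which we take trivial if all its terms are trivial. Since $\xi+1\notin Z$, nothing more is needed.

The domain of $t$ is covered by $w_\delta$ and the domains of the conditions in $M$, so $t\in\bbP$. Since $t\geq s\geq p^*$, the condition $t$ is good at $\delta$. Therefore $q^*_\delta$ is defined, and $q^*_\delta\in\cI\cap N$. Induction on $\xi$ gives $q^*_\delta\rest\xi\leq t\rest\xi$: use $t(\xi)\geq q^\xi_\delta$ on $w_\delta$, and Lemma \ref{fusion}(b) elsewhere. So $s$ is compatible with $q^*_\delta$.
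\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Assume $\diamondsuit^*(\omega_1)$. Then every $\omega_1$--support iteration of length at most $\omega_2$ of forcings of the form $\qE$ is $\omega_1$--proper.
\item Assume $\diamondsuit$. Then an $\omega_1$--support iteration of any length of forcings $\qtwo$ and $\qE$ is $\omega_1$--proper, provided each iterand of the second kind immediately follows one of the first kind.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $D$ be the club filter and let $\omega_1\setminus\cS$ be nonstationary. In both parts it suffices to check $\diamondsuit^*$ at the relevant stages. For $\qtwo$ itself we use that it is uniformly purely sequentially$^+$ proper \cite[Proposition 3.9(b)]{RS}.

(1) Let $\xi<\omega_2$, and assume inductively that $\bbP_\xi$ is $\omega_1$--proper. Let $A\subseteq\omega_1$ code the first $\xi$ generic branches. Given $x:\omega_1\to\omega_1$ in $\bV[G_\xi]$, take an $\omega_1$--model $N\in\bV$ which contains a name for $x$ and for which $G_\xi$ is $N$--generic. Let $y\subseteq\omega_1$ in $\bV$ code the collapse of $N$.

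A tree belongs to a generic filter exactly when the generic branch runs through it. So the collapse of $G_\xi\cap N$ can be recovered by recursion from $y$ and $A$. Hence $x\in L_\alpha[y,A]$ for some $\alpha$ with $\omega_1\leq\alpha<\omega_2$. Let $W\in\bV$ be a well ordering of $\omega_1$ of type $\alpha$. By condensation,
\[x\rest\delta\in L_{\otp(W\rest\delta)}[y\cap\delta,A\cap\delta]\]
for almost all $\delta$. The $\diamondsuit^*$--sequence of $\bV$ gives countably many guesses for $(y\cap\delta,W\rest\delta)$. The unions of the corresponding countable levels witness $\diamondsuit^*$ in $\bV[G_\xi]$.

(2) Enumerate ${}^{<\omega_1}\omega_1$ as $\langle\nu_i:i<\omega_1\rangle$, and let $\eta$ be the generic branch for $\qtwo$. We claim that the sets $\{\nu_i:i<\eta(\delta)\}$ witness $\diamondsuit^*$. Let $\dot x$ name a member of ${}^{\omega_1}\omega_1$. Run a tree fusion above a given condition, deciding $\dot x\rest\delta$ above each node of length $\delta+1$. In the resulting tree $T$, if $t$ has limit length, then $(T)_t$ forces $\dot x\rest\lh(t)=\nu_{i(t)}$ for some $i(t)$. At each such splitting node delete the successors $\leq i(t)$. The new condition forces that $\dot x$ is guessed on a club.
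\end{proof}

\section{An iteration that collapses $\omega_2$}
In this section $\lambda=\omega_1$ and CH holds. For $\beta<\omega_2$ fix a reflexive well ordering $W_\beta$ of type $\beta$ on a subset of $\omega_1$, and put $g_\beta(\delta)=\otp(W_\beta\rest\delta)$. For $\beta'<\beta$ fix a club $E_{\beta',\beta}$ on which $g_{\beta'}<g_\beta$.

We construct a forcing $\bbR$ after which a tree can give up most of its splitting on any one of $\aleph_2$ prescribed sets of levels. Any single tree, however, effectively does so on only $\aleph_1$ of them. The construction is modelled on coding by canonical functions, as in Asper\'o and Friedman \cite{AF}; compare also Wu \cite{Wu}.

\begin{definition}
Assume $2^{\omega_1}=\omega_2$, and list the subsets of $\omega_1$ as $\langle a_\beta:\beta<\omega_2\rangle$. Let $\bar X=\langle X^\alpha:\alpha<\omega_2\rangle$ consist of sets of countable limit ordinals with pairwise nonstationary intersections. A {\em table\/} is a countable partial function from $\omega_1$ to $\cH(\omega_1)$.

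\noindent{\bf A condition} $p$ in $\bbR=\bbR(\bar X)$ consists of a height $\gamma^p<\omega_1$, a countable $u^p\subseteq\omega_2$, and, for $\beta\in u^p$, a closed set $C^p_\beta\subseteq\gamma^p+1$ and a sequence $c^p_\beta$ of tables of length $\gamma^p+1$. We write
\[z^p_\beta\rest\delta=(W_\beta\rest\delta,\ a_\beta\cap\delta,\ c^p_\beta\rest\delta,\ C^p_\beta\cap\delta).\]

\noindent{\bf The order:} $p\leq q$ if $\gamma^p\leq\gamma^q$, $u^p\subseteq u^q$, $q$ agrees with $p$ on $u^p$ up to height $\gamma^p$, and the following {\em promises\/} hold for all $\beta\in u^p$ and $\delta\in C^q_\beta\setminus(\gamma^p+1)$:
\begin{enumerate}
\item[(a)] $\delta\in E_{\beta',\beta}$ for all $\beta'\in u^p\cap\beta$;
\item[(b)] $c^q_\alpha(\delta)(g_\beta(\delta))=z^q_\beta\rest\delta$ for all $\alpha\in u^p$ with $\delta\in X^\alpha$.
\end{enumerate}
For a set $w$, the condition $p\rest w$ is obtained by discarding the indices outside $w$.
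\end{definition}

\begin{proposition}\label{Rgood}
$\bbR$ is $\sigma$--complete and $\omega_2$--cc. It is uniformly purely sequentially$^+$ proper for every $(D,\cS)$.
\end{proposition}

\begin{proof}
Conditions of equal height which agree on their common indices are bounded by their union. With CH and the $\Delta$--system lemma this gives the chain condition. It also handles countable chains whose height is eventually constant.

Consider any other countable chain. Let $\delta$ be the supremum of its heights and $u$ the union of its index sets. For $\beta\in u$ add $\delta$ to $C_\beta$ exactly when $C_\beta$ is unbounded in $\delta$. By (a), the values $g_\beta(\delta)$ for these $\beta$ are distinct. So some table sends each of them to $z_\beta\rest\delta$. Using any such table as $c_\alpha(\delta)$ for all $\alpha\in u$, we obtain a bound.

We describe Generic's moves first, and then the purity. As the play proceeds, she gives the indices which appear in the $r_i$ distinct labels $\ell(\beta)<\omega_1$. At a successor stage she raises the height from $\vare$ to $\vare+1$, makes sure that $0$ is an index, and adds no points to the sets $C_\beta$. She stores in $c_0(\vare+1)(0)$ the {\em message\/} $\ell(\beta)\mapsto z_\beta\rest\vare$, where $\beta$ ranges over the current indices. She always plays $r^-_i=r_i\rest N$. Her set from $D$ is always a club above $\gamma^{r_i}$ which is included in all $E_{\beta',\beta}$ with $\beta'<\beta$ in $u^{r_i}$.

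Let $\bar p$ be increasing of limit length $\delta$, with heights below $\delta$ and cofinal in $\delta$. For each label, take the componentwise union of the tuples in the top messages of the successor terms of $\bar p$. Suppose that the first components are well orderings of distinct types. Let $B$ be the table sending these types to the corresponding tuples. Call a bound $q$ of $\bar p$ pure if it has height $\delta$ and, for every index $\alpha$ occurring in $\bar p$, we have $c^q_\alpha(\delta)=B$, and $\delta\in C^q_\alpha$ only if $C^q_\alpha\cap\delta$ is unbounded in $\delta$. Other sequences have no pure bounds. Taking unions shows that this is a purity$^+$.

Put $r=p$, and suppose the hypothesis of $(\circledast)$ holds at $\delta$. The heights of the $r_i$ are below $\delta$ and cofinal in it. The table $B$ read from $h\circ f_\delta$ sends $g_\beta(\delta)$ to $z_\beta\rest\delta$ for {\em every\/} $\beta\in u=\bigcup_{i<\delta}u^{r_i}$. The bound $t$ of $\langle r_i:i<\delta\rangle$ formed with $B$ is a pure bound of $h\circ f_\delta$. So $q_\delta$ is also a pure bound. The common indices of $t$ and $q_\delta$ form the set $u\cap N$, and there the two conditions agree. Generic plays their union. At her other limit stages she plays any bound. Antigeneric can always play a bound together with its restriction to $N$.
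\end{proof}

Let $G\subseteq\bbR$ be generic. By density each generic set $C_\beta$ is a club. Put $z_\beta=(W_\beta,a_\beta,c_\beta,C_\beta)$ and $Z=\langle z_\beta:\beta<\omega_2\rangle$. Let $Z[u,\gamma]$ be the condition of height $\gamma$ with index set $u$ read from $Z$. Then
\begin{enumerate}
\item[$(\dagger)_1$] $p\in G$ if and only if $p\leq Z[u^p,\gamma]$ for all $\gamma\geq\gamma^p$.
\end{enumerate}
Indeed, the right side puts $p$ below every member of $G$ of sufficiently large height and index set. Let $\bbR_\beta=\{p:u^p\subseteq\beta\}$.
\begin{enumerate}
\item[$(\dagger)_2$] If $q\in\bbR_\beta$ and $q\geq p\rest\beta$, then some $p'\geq p$ satisfies $p'\rest\beta=q$.
\end{enumerate}
To see this, add no points to $C_\alpha$ for $\alpha\in u^p\setminus\beta$, and fill in the new tables of $c_\alpha$ as (b) requires. By (a) there is no conflict, and the tables at successor places are arbitrary. Thus $p\mapsto p\rest\beta$ is a projection.

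\begin{lemma}\label{rank}
In $\bV[G]$, for each $\alpha<\omega_2$ there are maps $\rho_\delta:{}^\delta\omega_1\to\omega_1+1$ ($\delta\in X^\alpha$) such that:
\begin{enumerate}
\item For every $x\in{}^{\omega_1}\omega_1$ in $\bV[G]$ there is $\beta<\omega_2$ with $\rho_\delta(x\rest\delta)\leq g_\beta(\delta)$ for almost all $\delta\in X^\alpha$.
\item Suppose $\eta\in{}^{\omega_1}\omega_1\setminus\bV[G]$ lies in an $\omega_1$--preserving extension of $\bV[G]$. Then, for each $\beta$, we have $\rho_\delta(\eta\rest\delta)>g_\beta(\delta)$ for almost all $\delta\in X^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L_\mu(b)$ for the $\mu$th constructible level over the transitive closure of $\{b\}$. Put
\[\cK(\beta)=\bigcup_{\mu,\beta'<\beta}L_\mu(Z\rest\beta'),\qquad \cK_\delta(i)=\bigcup_{j,j'<i}L_j(c_\alpha(\delta)\rest j').\]
Let $\rho_\delta(t)$ be the least $i<\omega_1$ with $t\in\cK_\delta(i)$, and $\omega_1$ if there is none.

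Every $x\in{}^{\omega_1}\omega_1$ in $\bV[G]$ lies in some $\cK(\beta)$. Indeed, $x$ has a name in some $\bbR_{\beta_0}$, and this forcing and name are coded by some $a_{\beta_1}$. By $(\dagger)_1$, $x$ is constructible from $Z\rest\beta'$ for $\beta'>\beta_0,\beta_1$. By condensation it appears before stage $\omega_2$.

In $\bV[G]$ let $M\prec\cH(\theta)$ be countable, with $G,Z,\alpha,\beta\in M$ and $\delta=M\cap\omega_1\in X^\alpha$. For $\beta'\in M\cap\omega_2$ we have $\delta\in C_{\beta'}$, and some condition in $G\cap M$ has both $\alpha$ and $\beta'$ as indices. So $c_\alpha(\delta)(g_{\beta'}(\delta))=z_{\beta'}\rest\delta$. The collapse of $M$ sends $\beta'$ to $g_{\beta'}(\delta)$ and $z_{\beta'}$ to $z_{\beta'}\rest\delta$. Hence it sends $\cK(\beta)$ to $\cK_\delta(g_\beta(\delta))$, and
\[\cK_\delta(g_\beta(\delta))\cap{}^\delta\delta=\{x\rest\delta:x\in M\cap\cK(\beta)\cap{}^{\omega_1}\omega_1\}.\]
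Apply this along a continuous $\omega_1$--chain of models $M_\delta$. Part (1) follows at once. For (2), note that for almost all $\delta$ the sequence $\eta\rest\delta$ lies in ${}^\delta\delta$ and differs from $x\rest\delta$ for every $x\in M_\delta\cap{}^{\omega_1}\omega_1$.
\end{proof}

\begin{lemma}\label{free}
In $\bV[G]$, for every $T\in\qone$ there are $T'\geq T$ and $\beta<\omega_2$ with the following property. For each $\alpha\in[\beta,\omega_2)$, the tree $T'$ forces that $\eta\rest\delta$ splits in $T$ for almost all $\delta\in X^\alpha$, where $\eta$ is the generic branch.
\end{lemma}

\begin{proof}
Choose $\beta$ with $T\in\bV'=\bV[G\cap\bbR_\beta]$, and let $\bbR'=\{p:p\rest\beta\in G\}$ be the quotient. Take $p_0\in G$ with $\beta\in u^{p_0}$ which forces over $\bV'$ that $T\in\qone$. Work in $\bV'$, above $p_0$.

A condition $p$ determines a node $t_p\in T$ of length $\gamma^p$. Namely, $t_p(\vare)=c^p_\beta(\vare+1)(0)$ if this belongs to $\suc_T(t_p\rest\vare)$, and otherwise $t_p(\vare)$ is the least member of that set. Every node $t\supseteq t_p$ of $T$ equals $t_q$ for some $q\geq p$ in $\bbR'$. To see this, apply $(\dagger)_2$ to $Z[u^p\cap\beta,\lh(t)]$, which lies in $G$ by $(\dagger)_1$. The nodes $t_p$ for $p$ in the generic filter form a branch of $T$. Let $\dot C$ name a club of its splitting levels.

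For $p\in\bbR'$ and $\vare<\omega_1$, let $\cD_{p,\vare}$ consist of two kinds of nodes: those incomparable with $t_p$, and those extending some $t_q$, where $q\geq p$ in $\bbR'$ forces $\dot C\cap(\vare,\gamma^q)\neq\emptyset$. Every node of $T$ has an extension in $\cD_{p,\vare}$. Fix a continuous $\omega_1$--chain of countable $M_\delta\prec\cH(\theta)^{\bV'}$ which contain these parameters and whose union includes $T$.

\begin{claim}
Assume $M_\delta\cap\omega_1=\delta$ and $\delta\notin X^\alpha$ for all $\alpha\in M_\delta\cap\beta$. Let $t\supseteq t_{p_0}$ be a node of length $\delta$ whose proper initial segments lie in $M_\delta$ and meet every $\cD_{p,\vare}$ with $p,\vare\in M_\delta$. Then $t$ splits in $T$.
\end{claim}

\begin{proof}[Proof of the Claim]
Take $\vare_n$ increasing to $\delta$. By elementarity, choose increasing $p_n\in M_\delta\cap\bbR'$ such that $t_{p_n}\subseteq t$ and $p_{n+1}$ forces that $\dot C$ meets $(\vare_n,\gamma^{p_{n+1}})$. Let $u=\bigcup_nu^{p_n}$. A promise involves at most two indices. So $Z[u\cap\beta,\delta]$ is above all $p_n\rest\beta$, and it belongs to $G$ by $(\dagger)_1$.

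Extend it to the indices $\alpha\in u\setminus\beta$. Close each such $C_\alpha$ at $\delta$ if necessary, and let $c_\alpha(\delta)$ be the table required by all $\beta'\in u$ with $\delta\in C_{\beta'}$. This table exists by (a). The tables $c_\alpha(\delta)$ with $\alpha\in u\cap\beta$ are subject to no promise, since $\delta\notin X^\alpha$. We have obtained a bound of the $p_n$ in $\bbR'$. It forces that the branch passes through $t$ and that $\delta\in\dot C$.
\end{proof}

List the sets $\cD_{p,\vare}$ with $p,\vare\in\bigcup_\delta M_\delta$ as $\langle\cD_i:i<\omega_1\rangle$. In $\bV[G]$ run a tree fusion starting with $(T)_{t_{p_0}}$. At step $i$, above each node of length $i+1$, shrink to a cone $(T)_{t'}$ with $t'\in\cD_i$. This is possible because, inductively, the current tree above each such node is a cone of $T$. Let $T'$ be the result.

Every branch of $T'$, including the generic one, meets all the $\cD_i$. So $\eta\rest\delta$ satisfies the Claim's demands on $t$ for almost all $\delta$. Finally let $\alpha\geq\beta$. By normality, almost all $\delta\in X^\alpha$ avoid every $X^{\alpha'}$ with $\alpha'\in M_\delta\cap\beta$.
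\end{proof}

We can now prove Theorem \ref{main}(3). The last step, which decodes an object from one point of a club to the next, follows \cite[Appendix, 3.6]{Sh:f} and \cite{Ro18}.

\begin{theorem}
Assume CH. There is a full support iteration of length $\omega$ which collapses $\omega_2$, and in which each iterand either is $\qone$ or is $\sigma$--complete and uniformly purely sequentially$^+$ proper for all $(D,\cS)$.
\end{theorem}

\begin{proof}
Let $\kappa=\omega_2^{\bV}$, and use the orderings $W_\beta\in\bV$ throughout. The iterand $\bbQ_0$ is the $\omega_1$--Hechler forcing. It adds a function $H$ which eventually dominates every $g_\alpha$. Choose maps $k_\delta:\omega\to H(\delta)+1$ taking each value infinitely often, and put
\[X^\alpha_n=\{\delta<\omega_1:\delta\mbox{ is a limit and }k_\delta(n)=g_\alpha(\delta)\}.\]
For fixed $n$ these sets have pairwise nonstationary intersections. The remaining iterands are:
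\begin{itemize}
\item $\dot\bbQ_{3n+1}$ adds a Cohen subset of $\omega_2$, and so forces $2^{\omega_1}=\omega_2$;
\item $\dot\bbQ_{3n+2}=\bbR(\langle X^\alpha_n:\alpha<\kappa\rangle)$, or the trivial forcing if $\kappa$ is already collapsed;
\item $\dot\bbQ_{3n+3}=\qone$, with generic branch $\eta_n$.
\end{itemize}
By \cite[Proposition 3.9(h,i)]{RS}, the Hechler forcing and all $({\leq}\omega_1)$--complete forcings are uniformly purely sequentially$^+$ proper. Together with Proposition \ref{Rgood}, this shows that the iterands are as stated. The limit is $\sigma$--complete. Let $\bV_n=\bV[G_{3n+3}]$, so that $\eta_n$ is generic over $\bV_n$.

Suppose that some condition forces $\kappa$ to remain a cardinal, and let $p^0$ be any extension of it. Given $p^k$, replace each tree $p^k(3n+3)$ by the tree $T'$ of Lemma \ref{free}. Then strengthen to a condition $p^{k+1}$ deciding the countably many associated ordinals $\beta$. Let $p$ be a bound of the $p^k$ whose tree coordinates are $T_n=\bigcap_kp^k(3n+3)$.

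Fix any $\alpha\in[\omega_1,\kappa)$ above all the decided ordinals. There are $\bbP_{3n+4}$--names $C_n$ for clubs such that $p$ forces
\begin{enumerate}
\item[$(\heartsuit)$] $\eta_n\rest\delta$ splits in $T_n$ for all $\delta\in C_n\cap X^\alpha_n$.
\end{enumerate}
We may assume that $C_0$ consists of limit ordinals $\delta$ with $g_\alpha(\delta)\leq H(\delta)$. Let $\langle\rho^n_\delta:\delta\in X^\alpha_n\rangle\in\bV_n$ be given by Lemma \ref{rank}. Fix in $\bV$, once and for all, disjoint stationary sets $\Sigma_w\subseteq\omega_1$ for $w\in\cH(\omega_1)$. They remain stationary.

Work in $\bV_n$. For $\delta<\omega_1$ let $\delta_n$ be the least member of $\bigcap_{m<n}C_m$ above $\delta$. Call a node $t$ of length $\delta\in X^\alpha_n$ {\em high\/} if
\[\rho^n_\delta(t)\geq\rho^m_\delta(\eta_m\rest\delta)\quad\mbox{for some $m<n$ with }\delta\in X^\alpha_m.\]
At every high splitting node of $T_n$ keep only the least successor which belongs to $\Sigma_{(\delta_n,W_\alpha\rest\delta_n)}$. This gives a complete tree $T^*_n$.

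Let $x\in\bV_n$ be a branch of $T^*_n$. Apply Lemma \ref{rank}(1) to $x$, and Lemma \ref{rank}(2) to each $\eta_m\notin\bV_m$ with $m<n$. It follows that $x\rest\delta$ is high for only nonstationarily many $\delta$. Hence $T^*_n\in\qone$. Let $q\geq p$ result from replacing every $T_n$ by $T^*_n$.

Now work in a generic extension by a filter containing $q$, and let $\delta\in C=\bigcap_nC_n$. The set
\[J=\{n:k_\delta(n)=\otp(W_\alpha\rest\delta)\}=\{n:\delta\in X^\alpha_n\}\]
is infinite. Along those $n\in J$ for which $\eta_n\rest\delta$ is not high, the ordinals $\rho^n_\delta(\eta_n\rest\delta)$ strictly decrease. So there are only finitely many such $n$. By $(\heartsuit)$,
\[\eta_n(\delta)\in\Sigma_{(\delta_n,W_\alpha\rest\delta_n)}\quad\mbox{for all but finitely many }n\in J.\]
The ordinals $\delta_n$ are nondecreasing, and $\delta'=\sup_n\delta_n$ belongs to $C$ and exceeds $\delta$.

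Thus $(\delta',W_\alpha\rest\delta')$ is obtained from $(\delta,W_\alpha\rest\delta)$ by the following operation: compute $J$, read the pairs coded by $\eta_n(\delta)$ for $n\in J$, and take the union of an increasing tail. The operation uses only $\langle\eta_n\rangle_n$, $\langle k_\delta\rangle_\delta$ and $\langle\Sigma_w\rangle_w$. It does not depend on $\alpha$ or $q$. Iterating it from $(\min C,W_\alpha\rest\min C)$, with unions at limit steps, we recover $W_\alpha$ and hence $\alpha$.

There are only $\aleph_1$ possible starting pairs. By density, the ordinals recovered from them are cofinal in $\kappa$. This contradicts $\kappa=\omega_2$ in the extension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D. Asper\'o and S.-D. Friedman, {\em Large cardinals and locally defined well-orders of the universe}, Ann. Pure Appl. Logic 157 (2009), 1--15.

\bibitem{Ei03} T. Eisworth, {\em On iterated forcing for successors of regular cardinals}, Fund. Math. 179 (2003), 249--266.

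\bibitem{Ka80} A. Kanamori, {\em Perfect-set forcing for uncountable cardinals}, Ann. Math. Logic 19 (1980), 97--114.

\bibitem{MS} H. Mildenberger and S. Shelah, {\em Forcing diamond and applications to iterability}, arXiv:2504.08390.

\bibitem{Ro18} A. Ros{\l}anowski, {\em Explicit example of collapsing $\kappa^+$ in iteration of $\kappa$--proper forcings}, arXiv:1808.01636.

\bibitem{Ro26} A. Ros{\l}anowski, {\em A case for clubs}, arXiv:2607.23923.

\bibitem{RS655} A. Ros{\l}anowski and S. Shelah, {\em Iteration of $\lambda$--complete forcing notions not collapsing $\lambda^+$}, Int. J. Math. Math. Sci. 28 (2001), 63--82.

\bibitem{RS888} A. Ros{\l}anowski and S. Shelah, {\em Lords of the iteration}, in: Set Theory and Its Applications, Contemp. Math. 533, Amer. Math. Soc., 2011, 287--330.

\bibitem{RS942} A. Ros{\l}anowski and S. Shelah, {\em More about $\lambda$--support iterations of $({<}\lambda)$--complete forcing notions}, Arch. Math. Logic 52 (2013), 603--629.

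\bibitem{RS} A. Ros{\l}anowski and S. Shelah, {\em The last forcing standing with diamonds}, Fund. Math. 246 (2019), 109--159; arXiv:1406.4217.

\bibitem{Sh:f} S. Shelah, {\em Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{Wu} L. Wu, {\em Set forcing and strong condensation for $H(\omega_2)$}, J. Symbolic Logic 80 (2015), 56--84.

\end{thebibliography}

\end{document}
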